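\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\cO}{\overline{\mathscr O}}
\newcommand{\sU}{\mathscr U}
\newcommand{\sD}{\mathscr D}
\newcommand{\sV}{\mathscr V}
\newcommand{\Bw}{b\mathcal B_w}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Killed Dyson Brownian motion]{A short proof of quasi-stationarity for the Dyson Brownian motion with collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillin, Nectoux and Wu proved that the generalized Dyson Brownian motion with collisions, conditioned to stay in an open set, converges exponentially fast to a quasi-stationary distribution. We give a short proof of their theorem in its full form. No regularity estimate near the collision set is needed: continuity of the killed semigroup passes from the interior to the boundary because the flow is a contraction and collision times are negligible. Compactness then follows from Dini's theorem, and the spectral gap from a strict triangle inequality. Apart from the construction of the process by C\'epa and L\'epingle, only textbook results are used.
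\end{abstract}
\maketitle

\noindent{\it AMS 2020 Subject classifications.} 60J60, 60J35, 47B65, 37A30.

\medskip
\noindent{\it Key words and Phrases.} Quasi-stationary distribution, Dyson Brownian motion, strong Feller property, compact semigroup.

\section{Introduction}

\subsection{The model}
Fix $N\ge1$ and $\gamma>0$, and let $\sO=\{x\in\R^N:\ x^1<\dots<x^N\}$. Let $\mathbf v:\R\to[0,+\infty)$ be smooth and convex, with $\mathbf v'$ globally Lipschitz, and suppose that
\begin{equation}\label{eq.v}
\lim_{|u|\to+\infty}\big(\mathbf v''(u)/2-\delta|\mathbf v'(u)|^2\big)=-\infty\quad\text{for every }\delta>0.
\end{equation}
Since $\mathbf v''$ is bounded, \eqref{eq.v} means that $|\mathbf v'(u)|\to+\infty$ as $|u|\to+\infty$. By convexity, $\mathbf v(u)\to+\infty$ as well. These assumptions are in force throughout. Set
$$V_c(x)=\sum_{i=1}^N\mathbf v(x^i),\qquad V_I(x)=-\gamma\sum_{i<j}\ln(x^j-x^i),\qquad H=V_c+V_I,$$
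with $V_I=+\infty$ outside $\sO$. The energy $H$ is smooth and convex on the convex set $\sO$.

Let $B$ be a standard Brownian motion in $\R^N$. The generalized Dyson Brownian motion started at $x\in\cO$ is the unique strong solution $X(x)$ of the multivalued equation
$$dX_t\in-\nabla V_c(X_t)\,dt-\partial V_I(X_t)\,dt+dB_t,\qquad X_0=x,$$
see \cite{Cepa}. It is a continuous Markov process with values in $\cO$. All the processes $X(x)$ are driven by the same $B$. We use the following description of the solution, which is also the starting point of \cite{GNW} (see Theorem~1 there).

\begin{thm}[\cite{CL}]\label{th.CL}
For every $x\in\cO$, almost surely:
\begin{enumerate}
\item[{\rm\bf i.}] $X_s(x)\in\sO$ for Lebesgue-almost every $s\ge0$;
\item[{\rm\bf ii.}] for all $t\ge0$, $\int_0^t|\nabla H(X_s(x))|\,ds<+\infty$ and
\begin{equation}\label{eq.X}
X_t(x)=x-\int_0^t\nabla H(X_s(x))\,ds+B_t.
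\end{equation}
\end{enumerate}
\end{thm}

When $\gamma<1/2$ and $N\ge2$ the particles collide, that is, the process hits $\partial\sO$, where its drift is singular.

\subsection{Purpose of this work and motivation}
Our aim is a simple proof of the main result of Guillin, Nectoux and Wu \cite[Theorem~6]{GNW}, stated below as Theorem~\ref{th.main}. It concerns the process killed on leaving an open subset $\sU$ of $\cO$. This set may be unbounded, may meet $\partial\sO$, and need not have a regular boundary.

The proof in \cite{GNW} has three substantial parts. Each is replaced here by a short argument.
\begin{enumerate}
\item The strong Feller property of the non-killed process is obtained there from smooth approximations of the drift and uniform $L^p$ bounds on their transition densities. We observe instead that, by the Markov property at a small time, continuity at a collision point follows from continuity at interior points, where the drift is smooth.
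\item The passage to the killed process uses moment bounds on the total variation of the singular drift. Here a single continuous trajectory controls all its neighbours, by contraction. One argument then covers both the killed and the non-killed semigroups (Theorem~\ref{th.SF}).
\item The conclusion is drawn from the general criterion \cite[Theorem~2.2]{GNWjems}, which rests on measures of non-compactness and the essential spectral radius. We prove compactness directly (Theorem~\ref{th.K}), and then construct the quasi-stationary distribution and the spectral gap by hand.
\end{enumerate}
No result proved in \cite{GNW} or \cite{GNWjems} is assumed, and neither is the Krein--Rutman theorem or any other criterion for quasi-stationarity. Our tools are It\^o's formula, Girsanov's theorem for a bounded drift, the full support of Wiener measure, the theorems of Dini and Banach--Alaoglu, Gelfand's formula, and the fact that the nonzero spectral values of a compact operator are eigenvalues.

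\subsection{Notation}
The open ball of $\R^N$ with centre $x$ and radius $\delta$ is $\mathsf B(x,\delta)$. For a nonempty open subset $\sD$ of $\cO$, set
$$\sigma_\sD=\inf\{t\ge0:\ X_t\notin\sD\},\qquad P^\sD_tf(x)=\E_x[f(X_t)\one_{t<\sigma_\sD}],\quad x\in\sD.$$
The choice $\sD=\cO$ gives the non-killed semigroup $P_t$. As in \cite{GNW}, we fix $\alpha\in(0,2)$ and $p\in(1,+\infty)$, and we let $W=e^{\alpha V_c}$. We abbreviate
$$w=W^{1/p}=e^{aV_c},\qquad a=\alpha/p\in(0,2).$$
Thus $w\ge1$, and $w(x)\to+\infty$ as $|x|\to+\infty$.

We write $\Bw(\sD)$ for the Banach space of Borel functions on $\sD$ such that $\|f\|_w=\sup_\sD|f|/w$ is finite, and $\mathcal C_{bw}(\sD)$ for its continuous elements. Functions are allowed to be complex valued. Since the kernels are nonnegative, this affects neither their operator norms nor their compactness. Finally, $\mathcal P_w(\sD)$ is the set of probability measures $\nu$ on $\sD$ with $\nu(w)<+\infty$.

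\begin{defn}
For a probability measure $\nu$ on $\sD$, let $\nu Q^\sD_t=\PP_\nu[X_t\in\cdot\mid t<\sigma_\sD]$. We call $\nu$ a quasi-stationary distribution in $\sD$ when $\nu Q^\sD_t=\nu$ for all $t\ge0$.
\end{defn}

\subsection{Related results}
Three ingredients come from \cite{GNW} and are proved again below: the contraction property, the Lyapunov function $e^{aV_c}$, and the two-step proof of irreducibility. Applying the Markov property at a small time to prove continuity of a killed semigroup is a classical device, see \cite[Chapter~2]{CZ}.

For non-killed multivalued equations, the strong Feller property can also be obtained by a coupling with change of measure \cite{RWZ,Ouyang}. Such a coupling, combined with the criterion of \cite{GNWjems}, was recently used for killed reflected diffusions in \cite{CDN}. In \cite{GNW,CDN}, the fact that the process spends no time on the boundary serves to prove irreducibility. Our main observation is that it also gives the strong Feller property, so that no auxiliary coupled equation has to be solved.

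The functional-analytic ideas are not new. The proof of Theorem~\ref{th.K} is a weighted form of the classical argument showing that a product of two strong Feller kernels is continuous in total variation, see \cite[Chapter~1]{Revuz}. Compactness under a Lyapunov condition, followed by the Krein--Rutman theorem, is the strategy of \cite{FRS} for Feynman--Kac semigroups. For quasi-compactness of strong Feller or dominated kernels, with applications to quasi-stationarity, see \cite{BCOV,Vil}. The first two steps of the proof of Theorem~\ref{th.main} adapt standard arguments of Perron--Frobenius and Krein--Rutman theory \cite{KR}.

\section{Preliminary results}

\subsection{On the trajectories}
We first compare two solutions with each other.

\begin{lem}\label{le.contr}
For $x,y\in\cO$, almost surely $|X_t(x)-X_t(y)|\le|x-y|$ for all $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq.X}, $Z=X(x)-X(y)$ is absolutely continuous. For almost every $t$ both solutions lie in $\sO$, and then the convexity of $H$ gives
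\[\tfrac{d}{dt}|Z_t|^2=-2Z_t\cdot\big(\nabla H(X_t(x))-\nabla H(X_t(y))\big)\le0.\qedhere\]
\end{proof}

For $x\in\cO$ and $\delta,s>0$, define
$$\Omega_s(x,\delta)=\Big\{\sup_{u\le s}|X_u(x)-x|<\delta\Big\},\qquad S_x=\big\{s>0:\ \PP[X_s(x)\in\sO]=1\big\}.$$
The trajectories are continuous, and almost every $s>0$ belongs to $S_x$ by Item~{\bf i} of Theorem~\ref{th.CL} and Fubini's theorem. Hence
\begin{equation}\label{eq.small}
\lim_{s\to0}\PP[\Omega_s(x,\delta)]=1\qquad\text{and}\qquad\inf S_x=0.
\end{equation}

Next we compare a solution with Brownian motion, away from the collisions.

\begin{lem}\label{le.G}
Let $\sV$ be a bounded open set with $\overline\sV\subset\sO$, and let $b=\sup_\sV|\nabla H|$. For $y\in\sV$, there is a continuous process $Y$, equal to $X(y)$ up to and including the time $\sigma_\sV$, such that for all $s>0$:
\begin{enumerate}
\item[{\rm\bf i.}] the laws of $Y$ and $y+B$ on $\mathcal C([0,s],\R^N)$ are equivalent;
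\item[{\rm\bf ii.}] $|\E[g(Y_s)]-\E[g(y+B_s)]|\le(e^{b^2s}-1)^{1/2}$ for every Borel function $g$ with $|g|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_u=\nabla H(X_u(y))$ for $u<\sigma_\sV$ and $\theta_u=0$ afterwards, so that $|\theta|\le b$. Set
$$Y_t=y+B_t-\int_0^t\theta_u\,du,\qquad M=\exp\Big(\int_0^s\theta_u\cdot dB_u-\frac12\int_0^s|\theta_u|^2du\Big).$$
By \eqref{eq.X}, $Y=X(y)$ up to time $\sigma_\sV$. By Girsanov's theorem, under the equivalent probability measure $M\cdot\PP$, the process $Y$ is a Brownian motion on $[0,s]$ started at $y$. This proves~{\bf i}, and it bounds the left-hand side of~{\bf ii} by $\E|M-1|\le(\E[M^2]-1)^{1/2}$. Finally $\E[M^2]\le e^{b^2s}$, since $M^2\exp(-\int_0^s|\theta_u|^2du)$ is the stochastic exponential associated with $2\theta$.
\end{proof}

\subsection{On the non-killed semigroup}
The behaviour at infinity is controlled by the following bound.

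\begin{prop}\label{pr.L}
For every $k>0$ there is $C_k>0$ such that $P_tw\le e^{-kt}w+C_k$ on $\cO$ for all $t\ge0$. Consequently $\sup_{t\ge0}\|P_tw\|_w<+\infty$, and for each $t>0$, $P_tw(x)/w(x)\to0$ as $|x|\to+\infty$.
\end{prop}

\begin{proof}
Let $\mathscr L=\frac12\Delta-\nabla H\cdot\nabla$. Grouping the interaction terms in pairs, we get on $\sO$
$$\frac{\mathscr Lw}{w}=\frac a2\sum_i\mathbf v''(x^i)+a\gamma\sum_{i<j}\frac{\mathbf v'(x^j)-\mathbf v'(x^i)}{x^j-x^i}-a\Big(1-\frac a2\Big)\sum_i|\mathbf v'(x^i)|^2.$$
The first two sums are bounded because $\mathbf v'$ is Lipschitz, and the third tends to $+\infty$ with $|x|$. So $\mathscr Lw+kw\le kC_k$ on $\sO$ for some $C_k>0$. By It\^o's formula and Theorem~\ref{th.CL}, $e^{kt}(w(X_t)-C_k)$ is a local supermartingale. It is bounded below on bounded time intervals, so Fatou's lemma gives $e^{kt}(P_tw-C_k)\le w-C_k$. The last two claims follow because $w\ge1$, $w\to+\infty$ at infinity, and $k$ is arbitrary.
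\end{proof}

\section{Main results on the killed process}

In this section $\sD$ is any nonempty open subset of $\cO$, possibly $\cO$ itself. Note that $\sD\cap\sO$ is a nonempty open subset of $\R^N$.

\begin{thm}\label{th.SF}
For $t>0$ and every bounded Borel function $f$, $P^\sD_tf$ is continuous on $\sD$.
\end{thm}

\begin{proof}
Assume $|f|\le1$, and let $u_t=P^\sD_tf$, extended by $0$ to $\R^N$. Fix $x\in\sD$ and $\delta>0$ with $\mathsf B(x,2\delta)\cap\cO\subset\sD$, and write $\Omega_s=\Omega_s(x,\delta)$. Let $y\in\mathsf B(x,\delta)\cap\cO$ and $0<s<t$. By Lemma~\ref{le.contr}, almost surely on $\Omega_s$, the path $X(y)$ stays in $\mathsf B(x,2\delta)$, hence in $\sD$, during $[0,s]$. The Markov property gives $u_t(y)=\E_y[\one_{s<\sigma_\sD}u_{t-s}(X_s)]$, and therefore
\begin{equation}\label{eq.M}
\big|u_t(y)-\E[u_{t-s}(X_s(y))]\big|\le\PP[\Omega_s^c].
\end{equation}

\noindent\textbf{Step 1.} Interior points. Suppose $x\in\sO$, and take $\delta$ so small that $\sV=\mathsf B(x,2\delta)$ has its closure in $\sO$. The process of Lemma~\ref{le.G} satisfies $Y_s=X_s(y)$ on $\Omega_s$. So for all $y\in\mathsf B(x,\delta)$,
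$$\big|u_t(y)-\E[u_{t-s}(y+B_s)]\big|\le3\,\PP[\Omega_s^c]+(e^{b^2s}-1)^{1/2}.$$
The function $y\mapsto\E[u_{t-s}(y+B_s)]$ is a Gaussian convolution, hence continuous. The right-hand side does not depend on $y$ and tends to $0$ with $s$. Thus $u_t$ is continuous on $\sD\cap\sO$, for every $t>0$.

\medskip
\noindent\textbf{Step 2.} Collision points. Suppose $x\in\partial\sO$, let $y_n\to x$ in $\sD$, and take $s\in S_x\cap(0,t)$. Almost surely on $\Omega_s$, the point $X_s(x)$ lies in $\sD\cap\sO$, where $u_{t-s}$ is continuous by Step~1. Moreover $X_s(y_n)\to X_s(x)$ almost surely, by Lemma~\ref{le.contr}. Dominated convergence on $\Omega_s$, together with \eqref{eq.M}, gives
$$\limsup_{n\to+\infty}|u_t(y_n)-u_t(x)|\le4\,\PP[\Omega_s^c].$$
We conclude by letting $s\to0$ in $S_x$ and using \eqref{eq.small}.
\end{proof}

\begin{thm}\label{th.TI}
Suppose that $\sD\cap\sO$ is connected. Then $P^\sD_t\one_G(x)>0$ for all $t>0$, all $x\in\sD$ and all nonempty open subsets $G$ of $\sD$.
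\end{thm}

\begin{proof}
Let first $x\in\sD\cap\sO$. Join $x$ to a point of $G\cap\sO$ by a path in $\sD\cap\sO$, and let $\sV$ be a bounded open neighbourhood of this path with $\overline\sV\subset\sD\cap\sO$. Among continuous paths on $[0,t]$ started at $x$, those that stay in $\sV$ and end in $G\cap\sO$ form a nonempty open set. This set has positive Wiener measure. By Lemma~\ref{le.G}, $Y$ belongs to it with positive probability, and on that event $X(x)=Y$ on $[0,t]$.

For a general $x\in\sD$, \eqref{eq.small} provides $s\in(0,t)$ with $\PP_x[s<\sigma_\sD,\ X_s\in\sO]>0$. The first case then shows that $P^\sD_t\one_G(x)=\E_x[\one_{s<\sigma_\sD}P^\sD_{t-s}\one_G(X_s)]>0$.
\end{proof}

By Proposition~\ref{pr.L}, the operators $P^\sD_t$ are bounded on $\Bw(\sD)$, uniformly in $t\ge0$.

\begin{thm}\label{th.K}
Let $t>0$.
\begin{enumerate}
\item[{\rm\bf i.}] $P^\sD_t$ maps $\Bw(\sD)$ into $\mathcal C_{bw}(\sD)$.
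\item[{\rm\bf ii.}] If $\sup_n\|f_n\|_w<+\infty$ and $f_n\to0$ pointwise, then $\|P^\sD_tf_n\|_w\to0$.
\item[{\rm\bf iii.}] $P^\sD_t$ is compact on $\Bw(\sD)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf i.} Let $f\in\Bw(\sD)$ and $g=P^\sD_{t/2}f$. By Proposition~\ref{pr.L}, the bounded functions $g\one_{\mathsf B(0,n)}$ converge to $g$ in norm. By Theorem~\ref{th.SF}, $P^\sD_tf=P^\sD_{t/2}g$ is therefore a locally uniform limit of continuous functions.

\medskip
\noindent{\bf ii.} Let $g_n=\sup_{j\ge n}|f_j|$, extended by $0$ to $\cO$, so that $|P^\sD_tf_n|\le P_tg_n$ on $\sD$. The functions $P_tg_n/w$ are continuous on $\cO$ by~{\bf i} (applied to $\cO$), and they vanish at infinity by Proposition~\ref{pr.L}. They decrease pointwise to $0$ by dominated convergence. By Dini's theorem on the one-point compactification of $\cO$, they converge uniformly.

\medskip
\noindent{\bf iii.} Let $(x_j)_{j\ge1}$ be dense in $\sD$, and let $m=\sum_j2^{-j}P^\sD_{t/2}(x_j,\cdot)$. If $m(\mathcal A)=0$, the continuous function $P^\sD_{t/2}\one_{\mathcal A}$ vanishes at every $x_j$, hence everywhere. So for each $x\in\sD$, the finite measure $w(y)P^\sD_{t/2}(x,dy)$ has a density in $L^1(m)$.

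Let $\|f_n\|_w\le1$. As $L^1(m)$ is separable, there is $f\in\Bw(\sD)$ such that, along a subsequence, $f_n/w\to f/w$ in the weak-$*$ topology of $L^\infty(m)$. Along this subsequence, $P^\sD_{t/2}(f_n-f)$ is bounded in norm and tends to $0$ pointwise. Item~{\bf ii} at time $t/2$ gives $\|P^\sD_t(f_n-f)\|_w\to0$.
\end{proof}

\section{Main result and extension}

\subsection{Main result}
Recall that $w=W^{1/p}$. For $\gamma\in(0,1/2)$, the following statement is \cite[Theorem~6]{GNW}.

\begin{thm}\label{th.main}
Let $\gamma>0$ and assume \eqref{eq.v}. Let $\sU$ be a nonempty open subset of $\cO$ such that $\sU\cap\sO$ is connected and $\cO\setminus\sU$ contains a nonempty open ball of $\R^N$. Then $\mathcal P_w(\sU)$ contains exactly one quasi-stationary distribution $\rho$, and the following hold.
\begin{enumerate}
\item[{\rm\bf A.}] There is $\lambda>0$ such that, for all $t>0$, $P^\sU_t$ is compact on $\Bw(\sU)$, has spectral radius $e^{-\lambda t}$, and satisfies $\rho P^\sU_t=e^{-\lambda t}\rho$. The measure $\rho$ charges every nonempty open subset of $\sU$. Exactly one $\varphi\in\mathcal C_{bw}(\sU)$ satisfies $\rho(\varphi)=1$ and $P^\sU_t\varphi=e^{-\lambda t}\varphi$ for all $t\ge0$, and it is positive at every point of $\sU$.
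\item[{\rm\bf B.}] There are $c_1>0$ and $c_2\ge1$ such that, for all $t>0$, all $\nu\in\mathcal P_w(\sU)$ and all Borel sets $\mathcal A\subset\sU$,
$$\big|\nu Q^\sU_t(\mathcal A)-\rho(\mathcal A)\big|\le c_2\,e^{-c_1t}\,\frac{\nu(w)}{\nu(\varphi)}.$$
\item[{\rm\bf C.}] The exit time $\sigma_\sU$ is $\PP_x$-almost surely finite for every $x\in\sU$.
\end{enumerate}
\end{thm}

\begin{proof}
Compactness was proved in Theorem~\ref{th.K}. Let $T=P^\sU_1$, and let $r$ be its spectral radius on $\Bw(\sU)$. By Theorem~\ref{th.TI},
\begin{equation}\label{eq.pos}
f\in\mathcal C_{bw}(\sU),\quad f\ge0,\quad f\not\equiv0\qquad\Longrightarrow\qquad Tf>0\ \text{ everywhere on }\sU.
\end{equation}

\noindent\textbf{Step 1.} Construction of $\rho$. Take a nonzero continuous $h\ge0$ with compact support in $\sU$. Since $Th$ is continuous and positive, $Th\ge\varepsilon h$ for some $\varepsilon>0$. Hence $T^nh\ge\varepsilon^nh$ for all $n$, and $r\ge\varepsilon>0$. Being compact, $T$ has an eigenfunction $g$, with $\|g\|_w=1$, whose eigenvalue has modulus $r$. Choose $x_0$ with $g(x_0)\ne0$. Then $T^nw(x_0)\ge|T^ng(x_0)|=r^n|g(x_0)|$. For $s>r$, set
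$$Z_s=\sum_{n\ge0}s^{-n}T^nw(x_0),\qquad\ell_s(f)=\frac1{Z_s}\sum_{n\ge0}s^{-n}T^nf(x_0).$$
These series converge, and $Z_s\to+\infty$ as $s\downarrow r$. Each $\ell_s$ is a positive linear form on $\Bw(\sU)$ of norm $\ell_s(w)=1$, and
$$\ell_s(Tf)=s\,\ell_s(f)-s\,f(x_0)/Z_s.$$
Let $\ell$ be a weak-$*$ cluster point of $\ell_s$ as $s\downarrow r$. Then $\ell$ is positive, $\ell(w)=1$, and $\ell\circ T=r\ell$.

If $f_n\to0$ pointwise and $\sup_n\|f_n\|_w<+\infty$, then $\ell(f_n)=\ell(Tf_n)/r\to0$ by Item~{\bf ii} of Theorem~\ref{th.K}. So $\mathcal A\mapsto\ell(\one_{\mathcal A})$ is a finite measure and, by monotone approximation with simple functions, $\ell$ is the integral against it. Thus $\rho=\ell/\ell(\one)$ belongs to $\mathcal P_w(\sU)$, and $\rho T=r\rho$.

By Theorem~\ref{th.TI}, $\rho(G)=\rho(T\one_G)/r>0$ for every nonempty open $G\subset\sU$. The same theorem, applied to $\sD=\cO$ and a ball in $\cO\setminus\sU$, shows that $T\one<1$ everywhere. Hence $r=\rho(T\one)<1$, and we set $\lambda=-\ln r>0$.

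\medskip
\noindent\textbf{Step 2.} The spectral gap. The closed subspace $F=\{f\in\Bw(\sU):\rho(f)=0\}$ is invariant under $T$, and the restriction $T_0$ of $T$ to $F$ is compact. Suppose that $Tf=zf$ with $f\in F\setminus\{0\}$ and $z\ne0$. Then $f$ is continuous, so $\rho(|f|)>0$. For each real $\theta$, the function $|f|-\operatorname{Re}(e^{i\theta}f)$ is continuous and nonnegative. It is not identically zero, since its $\rho$-integral is $\rho(|f|)$. By \eqref{eq.pos}, $\operatorname{Re}(e^{i\theta}Tf(x))<T|f|(x)$ for all $x$ and $\theta$. In other words, $|Tf|<T|f|$ everywhere. Integrating,
$$|z|\,\rho(|f|)=\rho(|Tf|)<\rho(T|f|)=r\,\rho(|f|).$$
The spectral radius of $T_0$ is either $0$ or the modulus of an eigenvalue. It is therefore strictly smaller than $r$.

Since $T\one-r\one\in F$, we may define
$$\varphi=\one+(r-T_0)^{-1}(T\one-r\one),\qquad\Pi f=\rho(f)\varphi.$$
Then $T\varphi=r\varphi$ and $\rho(\varphi)=1$, so $\Pi$ is a projection. For every $f\in\Bw(\sU)$ we have $f-\Pi f\in F$ and $T^nf-r^n\Pi f=T_0^n(f-\Pi f)$. By Gelfand's formula there are $C,c_1>0$ such that, in operator norm,
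\begin{equation}\label{eq.disc}
\|r^{-n}T^n-\Pi\|\le Ce^{-c_1n},\qquad n\ge0.
\end{equation}
In particular $\varphi=\lim_nr^{-n}T^n\one\ge0$. As $\varphi=T\varphi/r$, it is continuous, and it is positive by \eqref{eq.pos}.

\medskip
\noindent\textbf{Step 3.} Continuous time. The operator $P^\sU_t$ commutes with $T$, hence with $\Pi$ by \eqref{eq.disc}. So
$$P^\sU_t\Pi=\Pi P^\sU_t=\Pi P^\sU_t\Pi=\kappa(t)\Pi,\qquad\text{where }\kappa(t)=\rho(P^\sU_t\varphi).$$
This means that $P^\sU_t\varphi=\kappa(t)\varphi$ and $\rho P^\sU_t=\kappa(t)\rho$. Thus $\kappa(t)=\PP_\rho[t<\sigma_\sU]$ is nonincreasing, with $\kappa(t+s)=\kappa(t)\kappa(s)$ and $\kappa(1)=r$. It follows that $\kappa(t)=e^{-\lambda t}$, and that $\rho$ is a quasi-stationary distribution.

Write $t=n+s$ with $n$ an integer and $s\in[0,1)$. Then $e^{\lambda t}P^\sU_t-\Pi=e^{\lambda s}P^\sU_s(r^{-n}T^n-\Pi)$, so for some $C'\ge1$,
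\begin{equation}\label{eq.cont}
\|e^{\lambda t}P^\sU_t-\Pi\|\le C'e^{-c_1t},\qquad t\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 4.} Conclusion. For $t>0$, \eqref{eq.cont} gives $e^{\lambda nt}\|(P^\sU_t)^n\|\to\|\Pi\|>0$, so $P^\sU_t$ has spectral radius $e^{-\lambda t}$. If $\psi\in\Bw(\sU)$ satisfies $T\psi=r\psi$ and $\rho(\psi)=1$, then $\psi=\Pi\psi=\varphi$ by \eqref{eq.disc}. This completes the proof of~{\bf A}. Item~{\bf C} holds because $e^{\lambda t}\PP_x[t<\sigma_\sU]\to\varphi(x)$ and $\lambda>0$.

To prove~{\bf B}, let $\nu\in\mathcal P_w(\sU)$ and set
$$d=\nu Q^\sU_t(\mathcal A)-\rho(\mathcal A),\qquad q=e^{\lambda t}\nu(P^\sU_t\one),\qquad\eta=C'e^{-c_1t}\nu(w).$$
Apply \eqref{eq.cont} to the functions $\one_{\mathcal A}-\rho(\mathcal A)$ and $\one$, which have norm at most $1$, and integrate against $\nu$. This gives $|qd|\le\eta$ and $|q-\nu(\varphi)|\le\eta$. Since $|d|\le1$,
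$$|d|\,\nu(\varphi)\le|qd|+|q-\nu(\varphi)|\le2\eta,$$
which is~{\bf B} with $c_2=2C'$. Finally, if $\nu\in\mathcal P_w(\sU)$ is a quasi-stationary distribution, letting $t\to+\infty$ in~{\bf B} gives $\nu=\rho$.
\end{proof}

The classes $\mathcal P_{W^{1/p}}(\sU)$ are nested as $\alpha/p$ varies. By uniqueness, $\rho$ and $\lambda$ therefore depend on neither $\alpha$ nor $p$.

\subsection{The case without collisions}
The proof never uses the condition $\gamma<1/2$, and every subdomain of $\sO$ is open in $\cO$. So Theorem~\ref{th.main} also applies when $\gamma\ge1/2$ and $\sU$ is a subdomain of $\sO$ whose complement in $\cO$ contains a ball. In \cite[Section~4.2]{GNW}, the range $\gamma>1/2$ is treated with a different weight, an exponential of $H$, which blows up on $\partial\sO$. The construction of such a Lyapunov function for $\gamma=1/2$ is left open there. We do not construct one: with the weight $w$, the value $\gamma=1/2$ needs no separate treatment.

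\end{document}
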